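# On Uniform Covers of Arbitrary Groups by Cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{a_sG_s\}_{s=1}^k$ be a system of left cosets covering each element of an arbitrary group $G$ exactly $m$ times. We prove that there is a chain $G=H_0\triangleright H_1\triangleright\cdots\triangleright H_n$ with $H_n\subseteq\bigcap_{s=1}^kG_s$, whose factors are transitive permutation groups of degrees $r_1,\ldots,r_n$ satisfying $k\ge m+\sum_{i=1}^n(r_i-1)$. Every list of transitive groups occurs with equality. This removes the subnormality hypothesis from the theorem of Korec and Sun on the conjectures of Mycielski and Znám. We deduce that $k\ge m+\frac35\sum_T(\mu(T)-1)$, where $T$ runs over the composition factors of the chain and $\mu(T)$ is the minimal permutation degree of $T$. The constant $3/5$ is best possible.

## 1. Introduction

A subgroup $H$ of finite index in a group $G$ gives two partitions of $G$, one into left cosets and one into right cosets. Since $Hg=g(g^{-1}Hg)$, the second is also a partition into left cosets, but it involves all the conjugates of $H$. The index of their intersection may be far larger than the number of parts. This paper is concerned with the structure of such intersections.

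The starting point is a theorem of B. H. Neumann [N] from 1954.

**Theorem 1.1** (Neumann). *If finitely many cosets cover a group, then those belonging to subgroups of finite index already cover it.*

*Definition* 1.1. A system $\{a_sG_s\}_{s=1}^k$ of left cosets in $G$ is an *$m$-cover* if every element of $G$ lies in at least $m$ members. It is an *exact $m$-cover* if every element lies in exactly $m$ members. Here $m\ge1$, and members may be repeated. Exact $m$-covers are also called *uniform covers*.

*Definition* 1.2. The *Mycielski function* is $f(n)=\sum_p\operatorname{ord}_p(n)(p-1)$, summed over the primes. For a subnormal subgroup $H$ of finite index in $G$, put $d(G,H)=\sum_T(|T|-1)$, where $T$ runs over the factors of a composition series from $H$ to $G$.

Note that $f(uv)=f(u)+f(v)$ and $f(n)\le n-1$, so $d(G,H)\ge f([G:H])$.

In 1966 J. Mycielski (see [MS]) conjectured that $k\ge1+f([G:G_t])$ for each $t$ whenever $\{a_sG_s\}_{s=1}^k$ partitions an abelian group. Š. Znám [Z66] proved this for $\mathbb Z$, and in [Z69] he proposed replacing $G_t$ by $\bigcap_sG_s$. I. Korec [K74] established the stronger statement for normal subgroups, and Z. W. Sun [S90, S01] extended it as follows.

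**Theorem 1.2** (Korec, Sun). *If $\{a_sG_s\}_{s=1}^k$ is an exact $m$-cover of $G$ and every $G_s$ is subnormal, then*
$$k\ge m+d\Big(G,\bigcap_{s=1}^kG_s\Big)\ge m+f\Big(\Big[G:\bigcap_{s=1}^kG_s\Big]\Big).\tag{1.1}$$

Theorem 1.2 has two hypotheses, uniformity and subnormality. G. Lettl and Sun [LS] dropped the first for abelian groups: $k\ge m+f([G:G_t])$ holds for each indispensable member of an $m$-cover. For $m=1$ see also B. Szegedy [Sz].

Much less is known without subnormality. The bound $[G:\bigcap_sG_s]\le k!$ is due to M. J. Tomkinson [T] for minimal covers and to Sun [S90] for minimal $m$-covers. Recently B. Sambale [Sa] proved that $[G:G_t]\le2^{k-1}$ in every minimal cover. These results bound the size of an index, whereas (1.1) also accounts for its prime factors and composition factors. The next example shows what any general form of (1.1) must allow.

*Example* 1.1. For $1\le i\le n$ let $P_i$ be a transitive permutation group on a set $\Omega_i$ of size $r_i\ge2$, and fix $\omega_i\in\Omega_i$. In $G=P_1\times\cdots\times P_n$ take the sets
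$$\{g:\ g_j\omega_j=\omega_j\text{ for all }j<i,\text{ and }g_iy=\omega_i\}\qquad(1\le i\le n,\ y\in\Omega_i\setminus\{\omega_i\}),$$
together with $\{g:\ g_j\omega_j=\omega_j\text{ for all }j\}$. They are left cosets of the stabilizers of $(\omega_1,\ldots,\omega_{i-1},y)$ and of $(\omega_1,\ldots,\omega_n)$ respectively. They partition $G$, as one sees by looking at the first $i$ with $g_i^{-1}\omega_i\ne\omega_i$.

A permutation fixing all points but possibly one is the identity, so these stabilizers intersect trivially. Adding $m-1$ copies of $G$, we get an exact $m$-cover with
$$k=m+\sum_{i=1}^n(r_i-1)\quad\text{and}\quad\bigcap_{s=1}^kG_s=\{e\}.$$
For $m=n=1$ and $P_1=S_k$ this is the familiar example attaining the bound $k!$. Thus (1.1) fails already in $S_3$. Since $f(k!)/k$ is unbounded, no constant factor can repair it.

Our main result says that permutation groups are the only source of this failure. Recall that a permutation group is *quasiprimitive* if all its nontrivial normal subgroups are transitive.

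**Theorem 1.3.** *Let $\{a_sG_s\}_{s=1}^k$ be an exact $m$-cover of any group $G$. Then there is a chain*
$$G=H_0\triangleright H_1\triangleright\cdots\triangleright H_n,\qquad H_n\subseteq\bigcap_{s=1}^kG_s,$$
*in which each $H_{i-1}/H_i$ is a quasiprimitive permutation group of some finite degree $r_i\ge2$, such that*
$$k\ge m+\sum_{i=1}^n(r_i-1).\tag{1.2}$$
*Moreover, for each $i$ there is an $s$ such that $(G_s\cap H_{i-1})H_i/H_i$ is a point stabilizer of $H_{i-1}/H_i$, and $r_i$ divides $[G:G_s]$.*

*Remark* 1.1. Theorem 1.3 contains Theorem 1.2. If the $G_s$ are subnormal, then a point stabilizer of $H_{i-1}/H_i$ is a proper subnormal subgroup, so it lies in a proper normal subgroup. That normal subgroup is intransitive and hence trivial. So $H_{i-1}/H_i$ is regular and quasiprimitive, that is, simple of order $r_i$. The sum in (1.2) is then $d(G,H_n)\ge d(G,\bigcap_sG_s)$.

*Remark* 1.2. Give each finite simple group a nonnegative weight, and add weights over composition factors. If every transitive group of degree $r$ has weight at most $c(r-1)$, then the chain in Theorem 1.3 has weight at most $c(k-m)$. Example 1.1 gives the converse. So an inequality of this type holds for all uniform covers of all groups if and only if it holds for all transitive permutation groups, with the same constant.

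We carry this out for a natural extension of the Mycielski function.

*Definition* 1.3. For a finite simple group $T$, let $\mu(T)$ be the least degree of a faithful permutation representation of $T$. For a subnormal subgroup $K$ of finite index in $G$, put
$$F(G,K)=\sum_T(\mu(T)-1),$$
where $T$ runs over the factors of a composition series from $K$ to $G$. For any subgroup $H$ of finite index, let $F(G,H)$ be the minimum of $F(G,K)$ over such $K\subseteq H$. For a finite group $P$ write $F(P)=F(P,\{e\})$.

By the Jordan–Hölder theorem the two definitions agree when $H$ is subnormal. Since $\mu(C_p)=p$, we have $F(P)=f(|P|)$ for solvable $P$.

**Theorem 1.4.** *For every exact $m$-cover $\{a_sG_s\}_{s=1}^k$ of any group $G$ we have*
$$k\ge m+\frac35\,F\Big(G,\bigcap_{s=1}^kG_s\Big).\tag{1.3}$$
*If all the indices $[G:G_s]$ are odd, then $3/5$ may be replaced by $2/3$. Both constants are best possible.*

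**Corollary 1.1.** *Let $\{a_sG_s\}_{s=1}^k$ be an exact $m$-cover of any group $G$, and let $N=[G:\bigcap_sG_s]$. Then*
$$k\ge m+\operatorname{ord}_p(N)(p-1)\quad\text{for every prime }p.\tag{1.4}$$
*Also $N\le(k-m+1)!$, with equality only if $\bigcap_sG_s$ is normal in $G$ with quotient $S_{k-m+1}$.*

*Proof.* By Theorem 1.3, $N$ divides $[G:H_n]$, which divides $r_1!\cdots r_n!$. Now (1.4) follows from (1.2) and $\operatorname{ord}_p(r!)\le(r-1)/(p-1)$.

Since $u!\,v!<(u+v-1)!$ for $u,v\ge2$, we also get $N\le(k-m+1)!$. If $k>m$, equality forces $n=1$, $H_1=\bigcap_sG_s$ and $G/H_1\cong S_{k-m+1}$. The case $k=m$ is trivial. $\square$

Thus Znám's inequality holds in every group for one prime at a time.

**Corollary 1.2.** *If the group $G$ in Corollary 1.1 is solvable, then*
$$k\ge m+\tfrac35f(N)\quad\text{and}\quad N\le24^{(k-m)/3}.$$
*Both bounds are attained whenever $3\mid k-m$.*

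*Proof.* Here $F(G,K)=f([G:K])$ for each subnormal subgroup $K$ of finite index, so (1.3) gives the first inequality. By a theorem of Dixon [D], a solvable permutation group of degree $r$ has order at most $24^{(r-1)/3}$, so (1.2) gives the second. For equality take every $P_i=S_4$ in Example 1.1. $\square$

*Remark* 1.3. Our argument needs uniformity. We do not obtain a nonabelian version of the theorem of Lettl and Sun for general $m$-covers. Nor do we decide whether Mycielski's inequality for a single index holds with constant $1$ in every group.

In Section 2 we prove Theorem 1.3, in a weighted form, by an elementary argument. In Section 3 we estimate $F$ on permutation groups and deduce Theorem 1.4. The classification of finite simple groups is used only in Section 3, and is not needed for either corollary.

## 2. An averaging approach to uniform covers

*Definition* 2.1. A nonempty finite system $\{a_sG_s\}_{s\in S}$ of left cosets in $G$ is *balanced* if there are positive real numbers $\lambda_s$ ($s\in S$) and $\lambda$ such that
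$$\sum_{s\in S,\ x\in a_sG_s}\lambda_s=\lambda\qquad\text{for all }x\in G.\tag{2.1}$$

Every exact $m$-cover is balanced. Our first lemma takes the place of subnormality.

**Lemma 2.1.** *Let $\{a_sG_s\}_{s\in S}$ be a balanced system in a finite group $G$. Let $M$ be a normal subgroup for which $S'=\{s\in S:\ G_sM\ne G\}$ is nonempty, and put $r=\min_{s\in S'}[G:G_sM]$. If every member of the system meets $x_1M\cup\cdots\cup x_tM$, then $t\ge r$.*

*Proof.* Put $\beta_s=\lambda_s|G_s\cap M|$. If $a_sG_s$ meets $xM$, their intersection is a left coset of $G_s\cap M$. Summing (2.1) over $xM$ therefore gives
$$\sum_{s\in S,\ a_sG_s\cap xM\ne\emptyset}\beta_s=\lambda|M|.$$
For $s\notin S'$ the coset $a_sG_s$ meets every coset of $M$. Hence
$$\beta=\sum_{s\in S',\ a_sG_s\cap xM\ne\emptyset}\beta_s\tag{2.2}$$
does not depend on $x$. It is positive because $S'\ne\emptyset$.

For $s\in S'$, the proportion of the cosets of $M$ met by $a_sG_s$ is $1/[G:G_sM]\le1/r$. Averaging (2.2) over $x$ gives $r\beta\le\sum_{s\in S'}\beta_s$. On the other hand, adding (2.2) for $x=x_1,\ldots,x_t$ counts every $s\in S'$ at least once, so $\sum_{s\in S'}\beta_s\le t\beta$. Thus $t\ge r$. $\square$

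The next lemma restricts part of a system to a coset on which the remaining part is constant. This device goes back to Neumann's work, and it underlies the inductions in [T], [S90] and [S01].

**Lemma 2.2.** *Let $\{a_sG_s\}_{s\in S}$ be balanced in $G$, let $I\subseteq S$, and let $K$ be a subgroup of $G$ contained in $G_s$ for all $s\in I$. Suppose that $x\in a_uG_u$ for some $u\in S\setminus I$, and put*
$$J=\{s\in S\setminus I:\ a_sG_s\cap xK\ne\emptyset\}.$$
*Then $\{x^{-1}a_sG_s\cap K\}_{s\in J}$ is a balanced system in $K$, with subgroups $G_s\cap K$.*

*Proof.* For $s\in I$, the coset $a_sG_s$ either contains $xK$ or is disjoint from it. So the terms of (2.1) with $s\in I$ have a constant sum on $xK$, and hence so do the terms with $s\in J$. The latter constant is at least $\lambda_u>0$. $\square$

Call a chain $H_0\triangleright H_1\triangleright\cdots\triangleright H_n$ of subgroups of $G$ *adapted* to $\{a_sG_s\}_{s\in S}$ if for each $i$ an element $s\in S$ is specified such that

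- the subgroup $L_i=(G_s\cap H_{i-1})H_i$ has index $r_i\ge2$ in $H_{i-1}$, and
- $H_{i-1}/H_i$ acts faithfully and quasiprimitively on the left cosets of $L_i$ in $H_{i-1}$.

The *cost* of the chain is $\sum_i(r_i-1)$. A chain adapted to the system in $K$ given by Lemma 2.2 is also adapted to the original system, with the same cost.

**Theorem 2.1.** *Let $\{a_sG_s\}_{s\in S}$ be a balanced system in a finite group $G$, and let $a\in G$ lie in exactly $v$ of its members. Then there is an adapted chain from $G$ to a subgroup of $\bigcap_{s\in S}G_s$ whose cost is at most $|S|-v$.*

*Proof.* We use induction on $|G|$. If every $G_s$ equals $G$, the chain of length zero will do.

Otherwise choose a normal subgroup $M$ of $G$ that is maximal subject to $G_sM\ne G$ for some $s$. The trivial subgroup has this property, so $M$ exists, and $M\ne G$. Define $r$ as in Lemma 2.1, and choose $s_0$ with $[G:G_{s_0}M]=r$.

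By maximality, every normal subgroup properly containing $M$ is transitive on the left cosets of $G_{s_0}M$. In particular the kernel of this action is $M$. So $G\triangleright M$ is an adapted chain of cost $r-1$.

We prolong this chain in stages. Starting from $K_0=M$ and $I_0=\emptyset$, we construct subgroups $K_0\supseteq K_1\supseteq\cdots$ and sets $I_0\subset I_1\subset\cdots\subseteq S$ such that
$$K_j\subseteq G_s\qquad\text{for all }s\in I_j.\tag{2.3}$$

Suppose that $K_{j-1}$ and $I_{j-1}\ne S$ have been constructed. Choose a point $x_j$ in some $a_uG_u$ with $u\notin I_{j-1}$, taking $x_1=a$ at the first stage. Put
$$J_j=\{s\in S\setminus I_{j-1}:\ a_sG_s\cap x_jK_{j-1}\ne\emptyset\},\qquad v_j=|\{s\in J_j:\ x_j\in a_sG_s\}|.$$
Then $v_j\ge1$ and $v_1=v$.

By Lemma 2.2, $\{x_j^{-1}a_sG_s\cap K_{j-1}\}_{s\in J_j}$ is balanced in $K_{j-1}$, and the identity lies in exactly $v_j$ of its members. Since $|K_{j-1}|<|G|$, the induction hypothesis gives an adapted chain of cost at most $|J_j|-v_j$ from $K_{j-1}$ to a subgroup $K_j\subseteq\bigcap_{s\in J_j}G_s$. With $I_j=I_{j-1}\cup J_j$, condition (2.3) holds.

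The sets $J_j$ are nonempty and pairwise disjoint, so after some number $t$ of stages we reach $I_t=S$. Then $K_t\subseteq\bigcap_{s\in S}G_s$. Each member of the system meets one of the sets $x_jK_{j-1}\subseteq x_jM$, so Lemma 2.1 gives $t\ge r$.

Joining $G\triangleright M$ to the $t$ chains just constructed, we obtain an adapted chain from $G$ to $K_t$. Its cost is at most
$$(r-1)+\sum_{j=1}^t(|J_j|-v_j)\le(r-1)+|S|-v-(t-1)\le|S|-v.$$
This completes the induction. $\square$

**Proof of Theorem 1.3.** We first recall why all the indices are finite. Let $K$ be the intersection of those $G_s$ that have finite index, with $K=G$ if there are none. Suppose that some $G_t$ has infinite index. The members of finite index cover all points of $a_tK$ equally often, and fewer than $m$ times because $a_t\in a_tG_t$. So the members of infinite index cover $a_tK$. This gives a cover of $K$ by finitely many cosets of subgroups of infinite index, contrary to Theorem 1.1.

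Hence $\bigcap_sG_s$ contains a normal subgroup of $G$ of finite index. Apply Theorem 2.1 in the finite quotient, with $|S|=k$ and $v=m$, and take inverse images. This gives the chain, its point stabilizers and (1.2).

Finally, if $H$ is normal in $G$, then $[H:G_s\cap H]=[G_sH:G_s]$ divides $[G:G_s]$. By iteration the same divisibility holds for subnormal $H$. For the $s$ specified at step $i$, the degree $r_i$ divides $[H_{i-1}:G_s\cap H_{i-1}]$, and therefore it divides $[G:G_s]$. $\square$

## 3. Working with permutation groups

By the Jordan–Hölder theorem, $F(P)=F(B)+F(P/B)$ whenever $B$ is a normal subgroup of a finite group $P$.

**Lemma 3.1.** *If a finite permutation group $P$ induces the groups $P_1,\ldots,P_c$ on its orbits, then $F(P)\le F(P_1)+\cdots+F(P_c)$.*

*Proof.* Let $B_j$ be the kernel of the action on the first $j$ orbits, so that $B_0=P$ and $B_c=\{e\}$. Then $B_{j-1}/B_j$ is isomorphic to a normal subgroup of $P_j$. Hence $F(B_{j-1}/B_j)\le F(P_j)$, and we add these inequalities. $\square$

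**Lemma 3.2.** *For every nonabelian finite simple group $T$, the group $\operatorname{Out}(T)$ is solvable and*
$$f(|\operatorname{Out}(T)|)\le\frac{\mu(T)-1}2.$$

*Proof.* Solvability is Schreier's conjecture, a consequence of the classification. Write $\mu=\mu(T)\ge5$. By [GMP, Lemma 7.7] we have $|\operatorname{Out}(T)|\le3\log_2\mu$. For $\mu\ge28$ this gives
$$f(|\operatorname{Out}(T)|)\le3\log_2\mu-1\le(\mu-1)/2.$$

If $\mu\le27$, then $T$ is an alternating group, a Mathieu group, $\mathrm{PSL}_2(q)$ with $q\le25$, $\mathrm{PSL}_3(3)$, $\mathrm{PSL}_3(4)$ or $\mathrm{PSU}_4(2)$ (see [DM, Appendix B]). For $\mathrm{PSL}_3(4)$ we have $\mu=21$ and $f(|\operatorname{Out}(T)|)=f(12)=4$. In all the other cases $|\operatorname{Out}(T)|\le4$, so $f(|\operatorname{Out}(T)|)\le2\le(\mu-1)/2$. $\square$

We use the following part of the O'Nan–Scott theorem (see [DM, Chapter 4]). Let $P$ be primitive of degree $r\ge2$. Then one of two cases occurs.

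- The socle of $P$ is abelian. Then $r=p^d$ and $P=\mathbb F_p^d\rtimes K$, where $K\le\mathrm{GL}_d(p)$ is irreducible.
- The socle is $T^t$ with $T$ nonabelian simple, and it has trivial centralizer in $P$. If $t\ge2$, then either $r=\ell^t$ with $\ell\ge\mu(T)$, or $r=|T|^u$ with $u\ge t/2$.

**Lemma 3.3.** *Put $c_r=3/2$ for odd $r$ and $c_r=5/3$ for even $r$. Then every transitive permutation group $P$ of degree $r$ satisfies $F(P)\le c_r(r-1)$.*

*Proof.* We use induction on $r$, the case $r=1$ being trivial. By Lemma 3.1 and the induction hypothesis, every permutation group $Q$ of degree $q<r$, transitive or not, satisfies
$$F(Q)\le\tfrac53(q-1).\tag{3.1}$$

*Case 1: $P$ is imprimitive.* Take a system of $b$ blocks with $1<b<r$, and let $B$ be the kernel of the action on the blocks. The orbits of $B$ have a common size $a$ dividing $r/b$. Both $a$ and $b$ divide $r$, so $c_a,c_b\le c_r$. By Lemma 3.1 and induction,
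$$F(P)=F(B)+F(P/B)\le c_r\Big(r-\frac ra\Big)+c_r(b-1)\le c_r(r-1).$$

*Case 2: $P$ is primitive with nonabelian socle $T^t$.* Write $\mu=\mu(T)$. If $t=1$, then $r\ge\mu$. A Sylow $2$-subgroup of $T$ is proper and has order at least $4$, so $|T|\ge4\mu$. As $\mu\ge5$, for $t\ge2$ we get
$$r\ge\min\{\mu^t,(4\mu)^{t/2}\}\ge2t\mu.$$
In particular $t<r$ in both situations.

Let $B$ be the kernel of the conjugation action of $P$ on the $t$ simple factors. Then $B/T^t$ embeds in $\operatorname{Out}(T)^t$. Lemma 3.2 and (3.1) give
$$F(P)\le t(\mu-1)+\frac{t(\mu-1)}2+\frac53(t-1).$$
For $t=1$ this is at most $\frac32(r-1)$. For $t\ge2$ it is at most $\frac53(t\mu-1)<\frac56r\le\frac32(r-1)$.

*Case 3: $P=\mathbb F_p^d\rtimes K$ with $p$ odd.* The group $K$ permutes the $q=(r-1)/(p-1)$ one-dimensional subspaces, and the kernel of this action is cyclic of order dividing $p-1$. We have
$$f(p-1)=1+f\Big(\frac{p-1}2\Big)\le\frac{p-1}2\quad\text{and}\quad\frac53\le\frac56(p-1).$$
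Together with (3.1), these give
$$F(P)\le d(p-1)+\frac{p-1}2+\frac53(q-1)\le(p-1)\Big(d-\frac13+\frac56q\Big).$$
Since $q=1+p+\cdots+p^{d-1}\ge3d-2$, we have $d-\frac13\le\frac23q$. Therefore $F(P)\le\frac32(p-1)q=\frac32(r-1)$.

*Case 4: $P=\mathbb F_2^d\rtimes K$ with $K$ irreducible.* The number of nonzero vectors is odd, so $K$ has an orbit of odd size $q\le2^d-1$ on them. By irreducibility this orbit spans $\mathbb F_2^d$, so $K$ acts faithfully on it. The induction hypothesis for odd degree gives
$$F(P)=d+F(K)\le d+\tfrac32(q-1)\le d+\tfrac32(2^d-2).$$
The right side is at most $\frac53(2^d-1)$ exactly when $6d-8\le2^d$, which holds for all $d\ne3$.

Let $d=3$. If $q\le5$, then $F(P)\le9$. If $q=7$, then $K$ is a subgroup of $\mathrm{GL}_3(2)$ of order divisible by $7$. Its order is then $7$, $21$ or $168$, and $F(K)$ is $6$, $8$ or $6$ respectively. In every case $F(P)\le11<\frac53\cdot7$. $\square$

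**Proof of Theorem 1.4.** Take the chain given by Theorem 1.3. Its last term $H_n$ is subnormal of finite index in $G$ and lies in $\bigcap_sG_s$. By Lemma 3.3 and (1.2),
$$F\Big(G,\bigcap_{s=1}^kG_s\Big)\le\sum_{i=1}^nF(H_{i-1}/H_i)\le\sum_{i=1}^nc_{r_i}(r_i-1)\le\frac53(k-m).$$
If all the indices $[G:G_s]$ are odd, then so are all the $r_i$, and the last bound becomes $\frac32(k-m)$.

For sharpness we return to Example 1.1. With every $P_i=S_4$ we have $k-m=3n$ and $F(G)=5n$. With every $P_i=S_3$ all the indices are powers of $3$, and we have $k-m=2n$ and $F(G)=3n$. So both inequalities become equalities for arbitrarily large $k$. $\square$

## References

[D] J. D. Dixon, *The Fitting subgroup of a linear solvable group*, J. Austral. Math. Soc. **7** (1967), 417–424.

[DM] J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, New York, 1996.

[GMP] R. M. Guralnick, A. Maróti and L. Pyber, *Normalizers of primitive permutation groups*, Adv. Math. **310** (2017), 1017–1063.

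[K74] I. Korec, *On a generalization of Mycielski's and Znám's conjectures about coset decomposition of Abelian groups*, Fund. Math. **85** (1974), 41–48.

[LS] G. Lettl and Z. W. Sun, *On covers of abelian groups by cosets*, Acta Arith. **131** (2008), 341–350.

[MS] J. Mycielski and W. Sierpiński, *Sur une propriété des ensembles linéaires*, Fund. Math. **58** (1966), 143–147.

[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. **29** (1954), 236–248.

[Sa] B. Sambale, *On the complement of a union of cosets*, preprint, 2026, arXiv:2609.09052.

[S90] Z. W. Sun, *Finite coverings of groups*, Fund. Math. **134** (1990), 37–53.

[S01] Z. W. Sun, *Exact $m$-covers of groups by cosets*, European J. Combin. **22** (2001), 415–429.

[Sz] B. Szegedy, *Coverings of abelian groups and vector spaces*, J. Combin. Theory Ser. A **114** (2007), 20–34.

[T] M. J. Tomkinson, *Groups covered by finitely many cosets or subgroups*, Comm. Algebra **15** (1987), 845–859.

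[Z66] Š. Znám, *On Mycielski's problem on systems of arithmetical progressions*, Colloq. Math. **15** (1966), 201–204.

[Z69] Š. Znám, *A remark to a problem of J. Mycielski on arithmetic sequences*, Colloq. Math. **20** (1969), 69–70.
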